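\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmmain}{Theorem~\ref{main}}
\newtheorem*{thmcurve}{Theorem~\ref{curve}}
\newtheorem*{thmgeography}{Theorem~\ref{geography}}
\newtheorem*{thmdrop}{Theorem~\ref{drop}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}

\newcommand{\del}{\partial}
\newcommand{\lk}{\mathrm{lk}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\wh}{\widehat}

\title{Exact Values of the First-order Genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute Horn's first-order genus for every knot that bounds a plumbing of two annuli, using a general formula for the genus of a curve on a genus one Seifert surface. We also determine which values the invariant takes in each genus, and we show that it can drop by an arbitrarily large factor under connected sum.
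\end{abstract}

\maketitle

\section{Introduction}

The aim of this paper is to calculate the \emph{first-order genus} $g_1$ introduced by Horn~\cite{H1}. To find $g_1(K)$, one chooses a symplectic basis of curves on a minimal genus Seifert surface for $K$, adds up the genera of these curves in $S^3-K$, and minimizes over all choices (see Section~\ref{definitions}).

For knots $J,L$ and integers $m,n$, let $K(J,L,m,n)$ be the boundary of a plumbing of two annuli whose cores have knot types $J$ and $L$ and self-linking numbers $m$ and $n$. This family contains all twisted Whitehead doubles and all two-bridge knots of genus one. Horn proved that
\begin{equation}\label{horn}
g_1(K(J,L,m,n))\geq g(J)+g(L)
\end{equation}
when $J$ and $L$ are nontrivial and are neither torus nor cable knots, with equality if $m=n=0$ \cite[Corollary 4.12, Example 4.13]{H1}. We find the exact value for all $J,L,m,n$.

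Write $U$ for the unknot. If $(J,m)$ or $(L,n)$ is $(U,0)$, then $K(J,L,m,n)$ is trivial. Otherwise the integers
$$w_J=2g(J)-1+|m|,\qquad w_L=2g(L)-1+|n|$$
are nonnegative. Call the pair $(J,m)$ \emph{cabled} if $J$ is the $(r,s)$-cable of a knot $C$ and $m=rs$. Here $r\geq2$ is the winding number, and we allow $C=U$ if $|s|\geq2$. For a cabled pair, put
$$f_J(i,j)=\left|ij+n(ri-sj)^2\right|+(r-1)|i|+(2g(C)-1+|s|)|j|+w_L|ri-sj|,$$
and define $f_L$ symmetrically if $(L,n)$ is cabled. For $f:\Z^2\to\Z_{\geq0}$, put
$$\Gamma(f)=1+\tfrac12\min\left\{f(v)+f(v') : v,v'\text{ is a basis of }\Z^2\right\}.$$
Since $f_J(i,j)\geq|i|+|j|$, finding $\Gamma(f_J)$ is a finite calculation. By symmetry we may assume $|m|\geq|n|$.

\begin{thmmain}
Let $K=K(J,L,m,n)$, where $|m|\geq|n|$ and neither $(J,m)$ nor $(L,n)$ is $(U,0)$. If neither pair is cabled, then $g_1(K)$ equals
$$G_0=g(J)+g(L)+|n|+\tfrac12\min_{k\in\Z}\left(|m|+|nk^2+k+m|+w_L|k|\right).$$
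In general $g_1(K)$ is the least of $G_0$, $\Gamma(f_J)$ and $\Gamma(f_L)$, where each of the last two is included only if the corresponding pair is cabled.
\end{thmmain}

When $mn\geq0$ we have simply $G_0=g(J)+g(L)+|m|+|n|$. The theorem shows that \eqref{horn} holds for torus knots and cables too, except possibly at the single framing $rs$. At that framing it can fail: if $L$ has genus one and $r,s\geq 2$ are coprime, then $g_1(K(T_{r,s},L,rs,0))=r+s$ (Example~\ref{torus}).

The starting point is a formula valid for every knot of genus one. Let $g(x;K)$ denote the genus of a curve $x$ in $S^3-K$.

\begin{thmcurve}
Let $S$ be a genus one Seifert surface for a nontrivial knot $K$. There is a seminorm $\|\cdot\|_S$ on $H_1(S)$, defined by surfaces in the complement of $S$, such that every nonseparating simple closed curve $x\subset S$ satisfies
$$2g(x;K)-1=|\lk(x^+,x)|+\|x\|_S.$$
\end{thmcurve}

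One consequence is that knot Floer homology does not determine $g_1$ (Proposition~\ref{floer}), a question left open in~\cite{H2}.

Horn showed that $g_1\geq2g$, and he gave slice knots of genus one with trivial Alexander polynomial on which $g_1$ takes infinitely many values \cite[Proposition 2.3, Theorem 3.4]{H1}. We prove the sharp form of this result in every genus.

\begin{thmgeography}
For all integers $g\geq1$ and $N\geq2g$, there are infinitely many smoothly slice knots $K$ with $\Delta_K(t)=1$, $g(K)=g$ and $g_1(K)=N$.
\end{thmgeography}

The first-order genus is subadditive under connected sum \cite[Proposition 2.5]{H1}. It turns out not to be additive, or even monotone.

\begin{thmdrop}
For every nontrivial knot $K'$ and every $\epsilon>0$, there is a smoothly slice knot $K$ of genus two with $\Delta_K(t)=1$ and $g_1(K\# K')<\epsilon\,g_1(K)$.
\end{thmdrop}

Horn's method, which follows Whitten~\cite{Wh}, is to isotope an arbitrary Seifert surface into a companion solid torus. We use that idea, together with a version of Schubert's genus inequality~\cite{Sch}, in Section~\ref{examples}. It is not available for cabled pairs, which have extra Seifert surfaces of the kind found by Lyon~\cite{Ly}. Banks~\cite{Ba} showed that there can be infinitely many such surfaces, and their Seifert forms are studied in~\cite{AFMW,Fe}. We therefore do not classify Seifert surfaces. Instead we classify the tori they produce in the zero surgery and compute Thurston norms there. Torus decompositions of these zero surgeries appear in work of Sekino~\cite{Se} for double twist knots, and of Baldwin and Sivek~\cite{BS} and Merz and Santoro~\cite{MS} for Whitehead doubles. The knot types of curves on the Seifert surfaces of twist knots and Whitehead doubles are studied in~\cite{DKSTT}.

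\section{Definitions}\label{definitions}

Surfaces are compact and oriented, and $E(K)$ is the exterior of $K$. A \textbf{symplectic basis} for a Seifert surface of genus $g$ consists of $g$ mutually disjoint pairs of simple closed curves, with the two curves of each pair crossing once. For a curve $x$ on a Seifert surface of $K$, let $g(x;K)$ be the least genus of a connected surface embedded in $S^3-K$ with boundary $x$.

\begin{defn}[Horn~\cite{H1}]
The \textbf{first-order genus} $g_1(K)$ is the minimum of $\sum_x g(x;K)$, where $x$ runs through a symplectic basis, taken over all symplectic bases of all minimal genus Seifert surfaces for $K$. For the unknot it is zero.
\end{defn}

A minimal genus Seifert surface is $\pi_1$-injective in $E(K)$, so every term of the sum is positive.

Let $\chi_-(F)$ be the sum of $-\chi$ over the components of $F$ other than discs and spheres. The \textbf{Thurston norm} $\|\phi\|_M$ of $\phi\in H^1(M)$ is the least value of $\chi_-$ on a properly embedded surface dual to $\phi$. We use three standard facts \cite{Th,EN}.
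\begin{enumerate}
\item[(N1)] If $M$ is Seifert fibered with nonempty incompressible boundary, base orbifold $O$ and regular fiber $h$, then $\|\phi\|_M=|\chi(O)\,\phi(h)|$.
\item[(N2)] If $C$ is a nontrivial knot with meridian $\mu$, then $\|\phi\|_{E(C)}=(2g(C)-1)|\phi(\mu)|$.
\item[(N3)] If an irreducible manifold with incompressible toral boundary is cut along incompressible tori, the norm of a class is the sum of the norms of its restrictions to the pieces.
\end{enumerate}

A family of disjoint oriented curves on a torus or once-punctured torus is \textbf{coherent} if its members are nonseparating and parallel as oriented curves. On either surface, such a family is determined up to isotopy by its homology class.

Let $\Pi$ be a pair of pants and let $h$ be the fiber of $\Pi\times S^1$. An \textbf{axis} is a properly embedded arc in $\Pi\times S^1$ that projects homeomorphically onto an arc joining two different components of $\del\Pi$.

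\begin{lem}\label{axis}
Let $\kappa$ be an axis. Every $\phi\in H^1(\Pi\times S^1)$ is dual to a surface $H$ that misses $\kappa$, meets each boundary torus in a coherent family, has no disc or sphere components, and has $-\chi(H)=|\phi(h)|$. If $\phi(h)\neq0$, then $H$ is a covering space of $\Pi$.
\end{lem}
\begin{proof}
Suppose $d=\phi(h)\neq0$. Represent $\phi$ by a map $(z,t)\mapsto u(z)t^d$, where $u:\Pi\to S^1$. Since $\kappa$ projects to an embedded arc, we can homotope $u$ so that the map is identically $-1$ on $\kappa$. The preimage of $1$ is a $|d|$-fold cover of $\Pi$ with the required properties.

If $d=0$, then $\phi$ is pulled back from $\Pi$, and its values on the three components of $\del\Pi$ add up to zero. It is dual to a family of arcs running from a component with the largest absolute value to the other two. These arcs can be taken parallel to the three disjoint seams of $\Pi$. The projection of $\kappa$ is isotopic to a seam, so the arcs can be chosen to miss it. Let $H$ be their preimage.
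\end{proof}

Now let $S\subset E(K)$ be a genus one Seifert surface for a nontrivial knot, with bicollar $S\times[-1,1]$. Let $M_S$ be the closure of the complement of the bicollar in $E(K)$. Its boundary is the union of $S_\pm=S\times\{\pm1\}$ and an annulus in $\del E(K)$. For $v\in H_1(S)$ write
$$Q(v)=\lk(v^+,v),\qquad \phi_v=\lk(\,\cdot\,,v)\in H^1(M_S).$$

\begin{defn}
A properly embedded surface in $M_S$ is \textbf{admissible} if each of its boundary curves is a nonseparating curve in the interior of $S_+$ or $S_-$. Let $\|v\|_S$ be the least value of $\chi_-$ on an admissible surface dual to $\phi_v$.
\end{defn}

The first half of the next proof shows that such surfaces exist for primitive $v$, and hence for all $v$. An admissible surface has no disc components, because $S$ is incompressible, and we always discard spheres.

We may also assume that an admissible surface meets each of $S_\pm$ in a coherent family. If it does not, there are at least two adjacent pairs of oppositely oriented curves, and one of these pairs cobounds an annulus missing the puncture. Attaching that annulus and pushing it inward changes neither $\chi_-$ nor the homology class.

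\begin{thm}\label{curve}
The function $\|\cdot\|_S$ is a seminorm on $H_1(S)$, and every nonseparating simple closed curve $x\subset S$ satisfies
$$2g(x;K)-1=|Q(x)|+\|x\|_S.$$
\end{thm}
\begin{proof}
Let $\wh S$ be $S$ capped off with a disc, and put
$$P=S\times[-1,1]-\mathring N(x),\qquad \wh P=\wh S\times[-1,1]-\mathring N(x).$$
Then $\wh P\cong\Pi\times S^1$ with fiber parallel to $x$, and the vertical arc $\kappa$ through the center of the cap is an axis. Since $\lk(K,x)=0$, the class $\phi=\lk(\,\cdot\,,x)$ extends from $P$ to $\wh P$. It takes the value $Q(x)$ on the fiber.

\emph{Lower bound.} Among minimal genus surfaces in $E(K)$ bounded by $x$, choose $F$ to meet $S_+\cup S_-$ in the fewest curves. No such curve bounds a disc in $S_\pm$, since otherwise we could surger $F$ along an innermost disc. Hence none bounds a disc in $F$, and each is nonseparating or peripheral in $S_\pm$. Neither $F_P=F\cap P$ nor $F_M=F\cap M_S$ has a disc component.

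Let $e$ be the number of peripheral curves, counted with sign as longitudes of $K$. Capping them off turns $F_P$ into a surface $\wh F_P\subset\wh P$ in which each cap meets $\kappa$ once. This surface has no disc components, and $\chi_-(\wh F_P)\geq|Q(x)|$ by (N1). A sphere in $\wh P$ has algebraic intersection number zero with $\kappa$, so the other components contain at least $|e|$ caps. Therefore
\begin{equation}\label{inP}
-\chi(F_P)\geq|Q(x)|+|e|.
\end{equation}

Next take the oriented sum of $F_M$ with $|e|$ parallel copies of $S_+$, oriented so that the signed number of boundary curves parallel to $K$ becomes zero. These curves lie in an annulus of $\del M_S$ missing the nonseparating ones, so we can join them in pairs by nested annuli. The result $G$ is admissible. It is dual to $\phi_x$, because $S_+$ is trivial in $H_2(M_S,\del M_S)$. It has no sphere components, because it is glued together along circles from pieces that are not discs. Thus
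\begin{equation}\label{inM}
\|x\|_S\leq-\chi(G)=-\chi(F_M)+|e|.
\end{equation}
Together, \eqref{inP} and \eqref{inM} give $2g(F)-1\geq|Q(x)|+\|x\|_S$.

\emph{Upper bound.} Let $G$ realize $\|x\|_S$ and have coherent boundary. Let $H\subset\wh P$ be the surface given by Lemma~\ref{axis} for $\phi$. It misses $\kappa$, so we may assume $H\subset P$. On each of $S_\pm$, the boundaries of $G$ and $H$ are coherent families dual to the same class, so we can glue the two surfaces. The result meets $\del N(x)$ in a coherent family that crosses a meridian algebraically once, that is, in a single longitude. There are no spheres, so the component containing this longitude has $-\chi\leq|Q(x)|+\|x\|_S$.

\emph{The seminorm property.} We follow Thurston's argument~\cite{Th}. For $k\geq1$, a surface dual to $k\phi_v$ is a disjoint union of $k$ surfaces dual to $\phi_v$, which gives homogeneity. For the triangle inequality, take minimizing surfaces $G,G'$ whose boundaries are straight in flat structures on the capped tori $\wh S_\pm$. Surgery along innermost discs does not increase $\chi_-$, so we may assume that no circle of $G\cap G'$ bounds a disc in either surface. The oriented sum of $G$ and $G'$ then has no spheres. An oriented sum of straight curves on a torus has only essential components, so the sum is admissible. Its $\chi_-$ is $\chi_-(G)+\chi_-(G')$.
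\end{proof}

Every basis of $H_1(S)$ is represented by a symplectic basis of curves. So for a knot of genus one, $g_1(K)$ is the minimum over $S$ of $\Gamma(|Q|+\|\cdot\|_S)$.

\section{Examples}\label{examples}

We begin with the family that Horn used in~\cite{H2} to study a related invariant, the differential genus.

\begin{prop}\label{floer}
The first-order genus is unbounded on the set of genus one knots whose knot Floer homology $\wh{HFK}$ is that of $9_{46}$.
\end{prop}
\begin{proof}
By \cite[Example 3]{H2}, for each $n\geq1$ there is a knot $K_n$ with $\wh{HFK}(K_n)\cong\wh{HFK}(9_{46})$ and a unique genus one Seifert surface $S$, which has a symplectic basis $\alpha,y$ with
$$Q(p\alpha+qy)=-3pq,\qquad g(y;K_n)=1,\qquad g(\alpha;K_n)\geq n.$$
Theorem~\ref{curve} gives $\|y\|_S=1$ and $\|\alpha\|_S\geq 2n-1$. Any basis contains a curve $x=p\alpha+qy$ with $p\neq0$, and
$$2g(x;K_n)-1\geq3|pq|+|p|\,\|\alpha\|_S-|q|\geq\|\alpha\|_S.$$
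Hence $g_1(K_n)\geq n+1$.
\end{proof}

For examples of higher genus we use a satellite construction. Let $\Sigma$ be a Seifert surface for a knot $K_0$, and let $\eta_1,\dots,\eta_l$ be an unlink disjoint from $\Sigma$. Let $X$ be the exterior of $K_0\cup\eta_1\cup\dots\cup\eta_l$, and put $e_i=\lk(\,\cdot\,,\eta_i)\in H^1(X)$. Given knots $J_i$, replace each $N(\eta_i)$ by $E(J_i)$, gluing the meridian of $\eta_i$ to the longitude of $J_i$ and the longitude of $\eta_i$ to the meridian of $J_i$. This produces a knot $K\subset S^3$ with $E(K)=X\cup\bigcup_iE(J_i)$.

The surface $\Sigma$ is a Seifert surface for $K$ with the same Seifert form as before, and $K$ is smoothly concordant to $K_0$ if the $J_i$ are smoothly slice. We write $\omega$ for the cup product pairing on the first cohomology of a Seifert surface.

\begin{lem}\label{infect}
With this notation, the following hold.
\begin{enumerate}
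\item For each simple closed curve $x$ on a Seifert surface contained in $X$, there is a constant $c(x)$, independent of the $J_i$, such that
$$\sum_i g(J_i)|e_i(x)|\ \leq\ g(x;K)\ \leq\ c(x)+\sum_i g(J_i)|e_i(x)|.$$
\item Suppose the $J_i$ are hyperbolic and the $e_i$ restrict to a basis of $H^1(\Sigma)$. Then $\Sigma$ has minimal genus for $K$, and every minimal genus Seifert surface $S$ for $K$ can be isotoped into $X$. The numbers $\omega(e_i,e_j)$ are then the same on $S$ as on $\Sigma$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Choose a surface bounded by $x$ in $S^3-K_0$, and add tubes until it meets each $\eta_i$ in exactly $|e_i(x)|$ points. Let $c(x)$ be its genus. Replacing the meridian discs of $N(\eta_i)$ by minimal genus Seifert surfaces for $J_i$ gives the upper bound.

Conversely, let $F\subset E(K)$ be bounded by $x$. Then $F\cap E(J_i)$ represents $\pm e_i(x)$ times a generator of $H_2(E(J_i),\del E(J_i))$. A connected surface represents zero or a primitive class, so at least $|e_i(x)|$ components represent a generator. Each of them caps off to a nonseparating surface in the zero surgery on $J_i$. By Gabai \cite[Corollary 8.3]{G2}, such a surface has genus at least $g(J_i)$. These components are disjoint subsurfaces of $F$, and the lower bound follows.

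(2) Let $\wh X$ be the result of zero surgery on $K_0$ and all the $\eta_i$. All linking numbers vanish, so the classes $e_i$ and $k=\lk(\,\cdot\,,K_0)$ extend over $\wh X$. A Seifert surface $S\subset X$ caps off to a surface dual to $k$, so on $S$ we have
$$\omega(e_i,e_j)=\langle k\cup e_i\cup e_j,[\wh X]\rangle.$$
This matrix is independent of $S$, and it is unimodular by hypothesis. In particular $g(S)\geq g(\Sigma)$.

Each torus $T_i=\del E(J_i)$ is incompressible in $X$. Indeed, a compressing disc would be bounded by the longitude of $\eta_i$. It would give a sphere in $\wh X$ dual to $\pm e_i$, and the $i$th row of the matrix would vanish. Hence $T_i$ is incompressible in $E(K)$.

Isotope a minimal genus Seifert surface $S$ for $K$ to meet $\bigcup T_i$ in the fewest curves. These curves are essential in $S$ and in the tori. Since $k$ vanishes on $T_i$, the curves on $T_i$ cancel in homology, so we can join them in pairs by annuli in $X$. Doing so to $S\cap X$ yields a Seifert surface with $\chi\geq\chi(S\cap X)$, possibly together with closed components that are not spheres. By minimality of the genus, every component of $S\cap E(J_i)$ is an annulus. As $J_i$ is hyperbolic, these annuli are boundary-parallel, and an outermost one could be pushed into $X$. Thus $S\subset X$.
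\end{proof}

We need a supply of hyperbolic slice knots. Horn's pretzel knots $P(-3,3,\dots,3,-3)$ are ribbon and simple, and they have every positive genus \cite[Proposition 3.3]{H1}. They are hyperbolic, since nontrivial torus knots are not slice. There are also infinitely many examples of genus one. The two-bridge knot $K(U,U,k+1,-k)$, $k\geq1$, has determinant $(2k+1)^2$. It is slice, because the difference of the two suitably oriented cores is an unknotted curve of self-linking zero, and so it is hyperbolic~\cite{Me}.

\begin{thm}\label{geography}
For all integers $g\geq1$ and $N\geq2g$, there are infinitely many smoothly slice knots $K$ with $\Delta_K(t)=1$, $g(K)=g$ and $g_1(K)=N$.
\end{thm}
\begin{proof}
Let $K_0$ be the unknot, and let $\Sigma$ be the boundary sum of $g$ plumbings of two untwisted unknotted annuli. Let $\eta_1,\dots,\eta_{2g}$ be the meridians of its bands. Choose hyperbolic slice knots $J_i$ with $g(J_i)=1$ for $i<2g$ and $g(J_{2g})=N-2g+1$. Then $K$ is slice and $\Delta_K(t)=1$. By Lemma~\ref{infect}, $g(K)=g$, and no $e_i$ vanishes on a minimal genus Seifert surface in $X$. The same lemma therefore gives $g_1(K)\geq\sum g(J_i)=N$.

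The cores of the annuli form a symplectic basis for $\Sigma$. The $i$th core, pushed off to the appropriate side, is a longitude of $E(J_i)\subset E(K)$. Hence $g_1(K)=N$.

Finally, $E(J_1)$ is a piece of the JSJ decomposition of $E(K)$. Varying $J_1$ therefore produces infinitely many knots.
\end{proof}

The next theorem rests on a fact of linear algebra: vectors with prescribed symplectic pairings may be much shorter in a lattice of rank six than is possible in rank four.

\begin{thm}\label{drop}
For every nontrivial knot $K'$ and every $\epsilon>0$, there is a smoothly slice knot $K$ of genus two with $\Delta_K(t)=1$ and $g_1(K\# K')<\epsilon\,g_1(K)$.
\end{thm}
\begin{proof}
Fix a positive integer $t$. Let $\Sigma$ be a genus two Seifert surface for the unknot $K_0$, and let $p_1,q_1,p_2,q_2$ be a symplectic basis of $H^1(\Sigma)$, so that $\omega(p_i,q_i)=1$. By Alexander duality, there is a link $\eta_1,\dots,\eta_4$ disjoint from $\Sigma$ with
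$$e_1=p_1,\qquad e_2=p_2,\qquad e_3=q_1+t^2p_2,\qquad e_4=q_2$$
on $\Sigma$. After crossing changes made away from $\Sigma$, we may assume that it is an unlink. For a positive integer $N$, choose hyperbolic slice knots with
$$g(J_1)=g(J_2)=tN,\qquad g(J_3)=g(J_4)=N.$$
The resulting knot $K$ is slice, has $\Delta_K(t)=1$, and has genus two by Lemma~\ref{infect}.

Claim 1: $g_1(K)\geq2t^{3/2}N$. Let $S\subset X$ be a minimal genus Seifert surface with a symplectic basis $x_1,\dots,x_4$, and put $\ell_i=\sum_k|e_i(x_k)|$. By Lemma~\ref{infect}, $(e_1,e_3-t^2e_2,e_2,e_4)$ is a symplectic basis of $H^1(S)$. In particular each $\ell_i\geq1$, and the intersection form on $H_1(S)$ is, up to sign,
$$e_1\wedge e_3+e_2\wedge e_4-t^2\,e_1\wedge e_2.$$
Evaluate this on a pair $(x_k,x_l)$ on which $e_1\wedge e_2$ is nonzero. Since $|x_k\cdot x_l|\leq1$, we obtain
$$t^2\leq1+\ell_1\ell_3+\ell_2\ell_4\leq(\ell_1+\ell_2)(\ell_3+\ell_4).$$
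By Lemma~\ref{infect} and the inequality of arithmetic and geometric means,
$$\sum_kg(x_k;K)\geq N\bigl(t(\ell_1+\ell_2)+(\ell_3+\ell_4)\bigr)\geq2t^{3/2}N.$$

Claim 2: $g_1(K\# K')\leq c+(4t+2)N$, where $c$ is independent of $N$. Let $\Sigma'$ be a minimal genus Seifert surface for $K'$, placed in a small ball missing the $\eta_i$. The boundary sum $\Sigma\,\natural\,\Sigma'$ has minimal genus for $K\# K'$. Let $p_3,q_3,\dots$ be a symplectic basis of $H^1(\Sigma')$. A direct check shows that
\begin{align*}
p_1'&=p_1,& p_2'&=p_2,& p_3'&=p_3+tp_2,\\
q_1'&=q_1-tp_3,& q_2'&=q_2-tq_3+t^2p_1,& q_3'&=q_3-tp_1,
\end{align*}
together with the $p_i,q_i$ for $i>3$, form a symplectic basis of $H^1(\Sigma\,\natural\,\Sigma')$. In this basis,
$$e_1=p_1',\qquad e_2=p_2',\qquad e_3=q_1'+tp_3',\qquad e_4=q_2'+tq_3'.$$
The mapping class group surjects onto the integral symplectic group, so the dual basis is represented by a symplectic basis of curves. We choose these curves independently of $N$. The sums of $|e_1|,\dots,|e_4|$ over them are $1,1,1+t,1+t$. The claim follows from Lemma~\ref{infect}(1), applied to $K_0\# K'$.

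Now choose $t$ with $(4t+3)/(2t^{3/2})<\epsilon$, and then choose $N\geq c$.
\end{proof}

\section{First-order Genus and Zero Surgery}\label{surgery}

Let $Y$ be the zero surgery on a knot $K$ of genus one. A genus one Seifert surface $S$ caps off to a nonseparating torus $\wh S\subset Y$. If $T\subset Y$ is any nonseparating torus, then cycles that lie on $T$ or miss $T$ are nullhomologous, so their linking numbers are defined. Write $Y|T$ for $Y$ cut along $T$, and for $v\in H_1(T)$ put
$$f_T(v)=|\lk(v^+,v)|+\|\lk(\,\cdot\,,v)\|_{Y|T}.$$
The number $\Gamma(f_T)$ depends only on the isotopy class of $T$. An admissible surface in $M_S$ is properly embedded in $Y|\wh S$, so Theorem~\ref{curve} gives
\begin{equation}\label{lower}
2g(x;K)-1\geq f_{\wh S}(x)
\end{equation}
for every nonseparating curve $x\subset S$. We will compute $f_T$ for all $T$ when $K=K(J,L,m,n)$, and we will find enough surfaces for which \eqref{lower} is an equality.

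\subsection{The zero surgery on $K(J,L,m,n)$ is a union of blocks}

\begin{defn}
Glue a knot exterior $E(C)$ to one boundary torus of $\Pi\times S^1$. The fiber $h$ is homologous in $E(C)$ to $s\mu$, where $\mu$ is the meridian of $C$. If $(C,s)\neq(U,0)$, we call the result a \textbf{block} of \textbf{weight} $w=2g(C)-1+|s|$. Its two boundary tori are its \textbf{ends}. An axis of the block is an axis of $\Pi\times S^1$ joining the ends.
\end{defn}

If $C=U$, the block is Seifert fibered over an annulus with one cone point of order $|s|$. The blocks of weight zero are thus products $T^2\times I$. Every block $B$ is irreducible with incompressible boundary, and (N1)--(N3) give
\begin{equation}\label{blocknorm}
\|\phi\|_B=w\,|\phi(\mu)|.
\end{equation}

Blocks will arise as follows. Let $R$ be an annulus. Attach $R\times I$ to $E(C)$ by gluing $\del R\times I$ to two disjoint essential annuli in $\del E(C)$, so that the result is orientable and has two boundary tori. The union of $R\times I$ with a collar of $\del E(C)$ is then $\Pi\times S^1$, and $\{\mathrm{pt}\}\times I$ is an axis.

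Call $S$ \textbf{layered} if $Y|\wh S$ is a union of blocks glued end to end, and the core of the surgery solid torus is a union of axes of these blocks.

\begin{lem}\label{layered}
If $S$ is layered, then \eqref{lower} is an equality.
\end{lem}
\begin{proof}
Let $\phi=\lk(\,\cdot\,,x)$. In each block, take the surface $H$ of Lemma~\ref{axis} and attach $|\phi(\mu)|$ parallel minimal genus Seifert surfaces for $C$. The result misses the axis and has $-\chi=w|\phi(\mu)|$. It has no disc or sphere components. This is clear unless $C=U$ and $\phi(\mu)\neq0$, and in that case $H$ covers $\Pi$, so every component meets both ends.

On each end, punctured by the axis, the boundary is a coherent family dual to $\phi$. The surfaces in consecutive blocks can therefore be glued together in the complement of the surgery core. We obtain an admissible surface in $M_S$, and its $\chi_-$ equals $\|\phi\|_{Y|\wh S}$ by \eqref{blocknorm} and (N3). Now apply Theorem~\ref{curve}.
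\end{proof}

From now on $K=K(J,L,m,n)$. We recall the standard picture of a plumbing~\cite{G1}. A sphere divides $S^3$ into balls $X_J$ and $X_L$, and it is the union of two squares $D$ and $D'$. Bands $\beta_J\subset X_J$ and $\beta_L\subset X_L$ are attached to the two pairs of opposite sides of $D$, and $K$ bounds both
$$S_0=D\cup\beta_J\cup\beta_L\qquad\text{and}\qquad S_1=D'\cup\beta_J\cup\beta_L.$$
Each is a plumbing of an annulus of type $J$ and framing $m$ with an annulus of type $L$ and framing $n$.

Let $a,b\subset S_0$ be the two cores, and let the positive side of $D$ face $X_J$. Then $\lk(a^+,b)=0$, and we orient $b$ so that $\lk(a^-,b)=1$. Thus
$$Q(pa+qb)=mp^2+pq+nq^2.$$
If $(J,m)=(U,0)$, then $a^+$ bounds a disc missing $S_0$, so $K$ is trivial. The same holds for $(L,n)$. We exclude these cases and set
$$f_0(p,q)=|mp^2+pq+nq^2|+w_J|p|+w_L|q|.$$

\begin{prop}\label{plumbing}
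The tori $T_0=\wh S_0$ and $T_1=\wh S_1$ cut $Y$ into blocks $B_J$ and $B_L$ of weights $w_J$ and $w_L$. On each of these tori, the fibers of the two blocks are the two cores of the plumbing. The knot $K$ has genus one, both $S_0$ and $S_1$ are layered, and in suitable coordinates $f_{T_0}=f_{T_1}=f_0$.
\end{prop}
\begin{proof}
Push $S_1$ off $S_0$. The two surfaces cut $E(K)$ into two pieces. One is the union of $X_J$ cut along $\beta_J$ with a product $\beta_L\times I$, and the other is described symmetrically.

The ball $X_J$ cut along $\beta_J$ is the exterior of the annulus $D\cup\beta_J$. So it is $E(J)$, with the two edges of the annulus appearing as curves of slope $m$. In $Y$, the product $\beta_L\times I$ and the adjacent part of the surgery solid torus combine to form $R\times I$, where $R$ is the annulus complementary to $D\cup\beta_J$ in $T_0$. This product is attached to $E(J)$ along neighborhoods of the two curves of slope $m$, and the surgery core meets it in $\{\mathrm{pt}\}\times I$. We obtain a block $B_J$ with $C=J$ and $s=m$, whose fiber is parallel to the core of type $J$ on each end. The block $B_L$ is obtained in the same way.

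It follows that $Y$ is irreducible, so $K$ is nontrivial, and that both surfaces are layered. The meridians $\mu_J,\mu_L$ encircle the bands, so $pa+qb$ links them $\pm p$ and $\pm q$ times. Now \eqref{blocknorm} and (N3) give $f_{T_0}=f_0$. The same calculation applies to the plumbing $S_1$.
\end{proof}

Suppose $(J,m)$ is cabled. The cabling annulus has slope $m=rs$, and it cuts $E(J)$ into $E(C)$ and a solid torus $V$. Its core is homologous to $s\mu$ in $E(C)$, and to $r$ times a generator in $H_1(V)$. Regard $V$ as $E(U)$. We call $T\subset B_J$ a \textbf{cabling torus} if it cuts $B_J$ into two blocks, built from $V$ and $E(C)$ and each containing one end, whose fibers are isotopic in $B_J$ to the fiber of $B_J$. These blocks have weights $r-1$ and $2g(C)-1+|s|$. Cabling tori in $B_L$ are defined likewise.

\begin{prop}\label{cabling}
Suppose $(J,m)$ is cabled. Every cabling torus $T\subset B_J$ has $f_T=f_J$ in suitable coordinates, and some cabling torus is obtained by capping off a layered Seifert surface. The same holds for $(L,n)$.
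\end{prop}
\begin{proof}
Write $B_J=B_1\cup_TB_2$, where $B_1$ is adjacent to the positive side of $T_0$. Orient the fibers $h_k\subset B_k$ parallel to $a$. We have $h_k=s_k\mu_k$ in homology, and we may orient the meridians $\mu_k$ so that $(s_1,s_2)$ is $(r,s)$ or $(s,r)$.

Since $s_1\neq0$, gluing the knot exterior to $\Pi\times S^1$ makes the corresponding component of $\del\Pi$ rationally homologous to a multiple of the fiber. Hence each end of $B_1$ carries $H_1(B_1;\Q)$ isomorphically. So each $v\in H_1(T)$ is rationally homologous in $B_1$ to a unique class $v_0=pa+qb$ on $T_0$, with $p,q\in\Q$. The intersection form vanishes on the kernel of $H_1(\del B_1;\Q)\to H_1(B_1;\Q)$, so the map $v\mapsto v_0$ has determinant $\pm1$.

Put $u_k=\lk(\mu_k,v)\in\Z$. A cycle outside $B_1$ links $v$ and $v_0$ equally. Also, $h_1$ is isotopic to $a^-$ in the complement of $v$, and $h_2$ is isotopic to $a^+$ in the complement of $v_0$. Therefore
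\begin{align*}
s_1u_1&=\lk(h_1,v)=\lk(a^-,v_0)=mp+q,\\
s_2u_2&=\lk(h_2,v)=\lk(a^+,v_0)=mp,
\end{align*}
and $\lk(\mu_L,v)=\pm q=\pm(s_1u_1-s_2u_2)$. Since $m=s_1s_2$, the map $(p,q)\mapsto(u_1,u_2)$ has determinant $-1$. So $(u_1,u_2):H_1(T)\to\Z^2$ is an isomorphism.

Let $v^+$ be the pushoff of $v$ into $B_2$. It is rationally homologous to $v_0^+$ in the complement of $v_0$, so
$$\lk(v^+,v)=\lk(v^+,v_0)=Q(v_0)=p(mp+q)+nq^2=u_1u_2+n(s_1u_1-s_2u_2)^2.$$
The manifold $Y|T$ is the union of $B_2$, $B_L$ and $B_1$. By \eqref{blocknorm} and (N3), we get $f_T=f_J$, where $i$ is the coordinate $u_k$ belonging to $V$ and $j$ is the one belonging to $E(C)$.

For the existence statement, write $B_J=E(J)\cup(R\times I)$ as above, and position the cabling annulus to have boundary $\del R\times\{\frac12\}$. Its union with $R\times\{\frac12\}$ is a torus meeting the surgery core once, so it is a capped Seifert surface. It cuts $B_J$ into two blocks, each the union of $V$ or $E(C)$ with half of $R\times I$. The surgery core meets each of them in an axis, so the surface is layered.

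For $(L,n)$, exchange the roles of $a$ and $b$ and of the two sides of $S_0$. This is legitimate because $\lk(b^-,a)=0$ and $\lk(b^+,a)=1$.
\end{proof}

\subsection{Seifert surfaces of $K(J,L,m,n)$}

Here an annulus is \emph{essential} if it is incompressible and not boundary-parallel. We use two standard results. First, an essential annulus or incompressible torus in an orientable Seifert fibered space with nonempty incompressible boundary is isotopic to a vertical or horizontal surface~\cite{Ha}. Second, an essential annulus in the exterior of a nontrivial knot with nonmeridional slope is a cabling annulus \cite[Lemma 15.26]{BZ}. That annulus is unique up to isotopy, since it is vertical in the Seifert fibered JSJ piece at the boundary.

\begin{prop}\label{tori}
Suppose $w_J$ and $w_L$ are not both zero. Then every nonseparating torus $T\subset Y$ is isotopic to $T_0$, to $T_1$, or to a cabling torus.
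\end{prop}
\begin{proof}
Since $Y$ is irreducible, $T$ is incompressible.

Claim 1: In a block of positive weight, the boundary curves of an essential annulus are isotopic to fibers. If $C=U$, the base orbifold has negative Euler characteristic, so there are no horizontal annuli. If $C\neq U$, isotope the annulus to meet $\del E(C)$ minimally. The pieces containing its boundary are then essential annuli in $\Pi\times S^1$, and these are vertical.

Claim 2: $T$ can be isotoped into $B_J$ or $B_L$. Suppose first that both weights are positive, and isotope $T$ to meet $T_0\cup T_1$ minimally. An intersection curve would lie on essential annuli in both blocks. By Claim 1 it would be isotopic to both cores of a plumbing, which is impossible.

If instead $w_L=0$, then $B_L$ is a product and $Y|T_0\cong B_J$. Isotope $T$ to meet $T_0$ minimally. By Claim 1, an intersection curve would be a fiber of $Y|T_0$ on both sides of $T_0$. Then $a^-$ would be homologous to $\pm a^+$ in $Y|T_0$, contrary to $\lk(a^-,b)=1$ and $\lk(a^+,b)=0$. The case $w_J=0$ is symmetric. This proves Claim 2.

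By symmetry, assume $T\subset B_J$. As $T$ generates $H_2(Y)$, it meets an axis algebraically once. If $J=U$, then $T$ is vertical over a curve separating the boundary circles of an annulus with at most one cone point, so it is parallel to an end.

If $J\neq U$, isotope $T$ to meet $\del E(J)$ minimally. It cannot lie in $E(J)$, because it meets the axis. If it lies in $\Pi\times S^1$, then it is vertical and hence parallel to an end. Otherwise $T$ consists of essential annuli in $\Pi\times S^1$ and in $E(J)$. The former are vertical, so the latter have slope $m$. Thus $(J,m)$ is cabled, and $T\cap E(J)$ consists of parallel copies of the cabling annulus.

Let $W$ be the union of $\Pi\times S^1$ with a product neighborhood of the cabling annulus that contains all these copies. Then $W$ is a circle bundle over a four-holed sphere, and its complement in $B_J$ is $V\sqcup E(C)$. The torus $T$ is vertical in $W$, and it lies over a curve separating the two holes that correspond to the ends. Either this curve is parallel to one of those holes, or it cuts the four-holed sphere into two pairs of pants. In the first case $T$ is parallel to an end, and in the second it is a cabling torus.
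\end{proof}

\begin{lem}\label{arithmetic}
If $|m|\geq|n|$, then
$$\Gamma(f_0)=G_0=g(J)+g(L)+|n|+\tfrac12\min_{k\in\Z}\left(|m|+|nk^2+k+m|+w_L|k|\right).$$
If in addition $mn\geq0$, then $G_0=g(J)+g(L)+|m|+|n|$.
\end{lem}
\begin{proof}
The function $f_0$ is even in the sense that $f_0(-v)=f_0(v)$. It takes odd values on primitive vectors, by Lemma~\ref{layered} and Proposition~\ref{plumbing}. The bases $\{(1,k),(0,1)\}$ give the value $G_0$. So it suffices to show that, up to signs, no other basis has a smaller sum than the standard one, whose sum is
$$\sigma=w_J+w_L+|m|+|n|.$$

Consider a basis $\{(1,0),(k,1)\}$ with $k\neq0$. Since $w_J\geq|m|-1\geq|n|-1$, we have $f_0(k,1)\geq w_J+w_L\geq f_0(0,1)-1$. By parity, $f_0(k,1)\geq f_0(0,1)$.

In every remaining basis $\{v,v'\}$, all four coordinates are nonzero, so
$$f_0(v)+f_0(v')\geq2w_J+2w_L+|Q(v)|+|Q(v')|\geq\sigma-2.$$
By parity, a sum smaller than $\sigma$ forces $w_J=|m|-1$, $w_L=|n|-1$ and $Q(v)=Q(v')=0$. The first two equations imply $mn\neq0$. But $Q$ has coprime coefficients, so if it vanishes on a basis, its discriminant $1-4mn$ equals $1$. This is a contradiction.

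For the last statement, we check that the minimum occurs at $k=0$. If $n=0$, then $w_L\geq1$ and $|k+m|+w_L|k|\geq|m|$. If $mn>0$, then $nk^2+k$ is zero or has the sign of $m$.
\end{proof}

\begin{thm}\label{main}
Let $K=K(J,L,m,n)$, where $|m|\geq|n|$ and neither $(J,m)$ nor $(L,n)$ is $(U,0)$. Then $g_1(K)$ is the least of $G_0$, $\Gamma(f_J)$ and $\Gamma(f_L)$, where each of the last two is included only if the corresponding pair is cabled.
\end{thm}
\begin{proof}
By Propositions~\ref{plumbing} and~\ref{cabling} and Lemmas~\ref{layered} and~\ref{arithmetic}, each of the listed numbers is realized by a symplectic basis on a layered Seifert surface. So $g_1(K)$ is at most their minimum.

If $w_J=w_L=0$, then $J=L=U$ and $|m|=|n|=1$. In this case $G_0=2$, and $g_1(K)\geq2$ holds for every nontrivial knot.

Otherwise let $S$ be any genus one Seifert surface for $K$. By Propositions~\ref{tori}, \ref{plumbing} and~\ref{cabling}, the function $f_{\wh S}$ is $f_0$, $f_J$ or $f_L$ in suitable coordinates. By \eqref{lower}, every symplectic basis $x,y$ for $S$ has $g(x;K)+g(y;K)\geq\Gamma(f_{\wh S})$.
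\end{proof}

Taking $L=U$ and $n=\pm1$ gives the twisted Whitehead doubles, which are the twist knots when $J=U$.

\begin{cor}\label{doubles}
If $(J,m)$ is not cabled and is not $(U,0)$, then
$$g_1(K(J,U,m,\pm1))=1+g(J)+\tfrac12\Bigl(|m|+\min_{k\in\Z}|m\pm k(k+1)|\Bigr).$$
In particular, the untwisted Whitehead double of any nontrivial knot $J$ has first-order genus $1+g(J)$.
\end{cor}
\begin{proof}
For $m\neq0$, apply Theorem~\ref{main} with $w_L=0$. For $m=0$, exchange the two pairs and use the last statement of Lemma~\ref{arithmetic}. A pair $(J,0)$ is never cabled.
\end{proof}

The untwisted case was proved for noncable $J$ in \cite[Proposition 3.2]{H1}. We close by showing that the cabled terms in Theorem~\ref{main} are needed.

\begin{exam}\label{torus}
Let $K=K(T_{r,s},L,rs,0)$, where $r,s\geq2$ are coprime and $g(L)=1$. Here $w_L=1$, and
$$f_J(i,j)=\bigl(|ij|-|i|-|j|\bigr)+\bigl(r|i|+s|j|+|ri-sj|\bigr).$$
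The second bracket is at least $2\max(r|i|,s|j|)$, and the first is at least $-1$ when $ij\neq0$. Also $f_J(i,0)=(2r-1)|i|$ and $f_J(0,j)=(2s-1)|j|$. Thus $f_J\geq2r-1$ whenever $i\neq0$, and $f_J\geq2s-1$ whenever $j\neq0$.

Any basis can be ordered so that its first vector has $i\neq0$ and its second has $j\neq0$. The standard basis attains both bounds, so $\Gamma(f_J)=r+s$. Since $G_0>rs\geq r+s$, we conclude that $g_1(K)=r+s$.

On the other hand, $g(T_{r,s})+g(L)=\frac12(r-1)(s-1)+1$. So \eqref{horn} fails for $(r,s)=(5,7)$, and the ratio of its left side to its right side tends to zero as $r,s\to\infty$.
\end{exam}

\begin{thebibliography}{DKSTT}

\bibitem[AFMW]{AFMW}
Menny Aka, Peter Feller, Alison Beth Miller, and Andreas Wieser, \emph{Seifert surfaces in the four-ball and composition of binary quadratic forms}, arXiv:2311.17746.

\bibitem[Ban]{Ba}
Jessica Banks, \emph{On links with locally infinite Kakimizu complexes}, arXiv:1010.3831.

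\bibitem[BS]{BS}
John Baldwin and Steven Sivek, \emph{Zero-surgery characterizes infinitely many knots}, arXiv:2211.04280.

\bibitem[BZ85]{BZ}
Gerhard Burde and Heiner Zieschang, \emph{Knots}, de Gruyter, Berlin, 1985.

\bibitem[DKSTT]{DKSTT}
Subhankar Dey, Veronica King, Colby Shaw, B\"ulent Tosun, and Bruce Trace, \emph{Unknotted curves on Seifert surfaces}, arXiv:2307.04313.

\bibitem[EN85]{EN}
David Eisenbud and Walter Neumann, \emph{Three-dimensional link theory and invariants of plane curve singularities}, Annals of Mathematics Studies, no.~110, Princeton University Press, 1985.

\bibitem[Feh]{Fe}
Zsombor Feh\'er, \emph{Non-isotopic Seifert surfaces in the 4-ball}, arXiv:2304.12113.

\bibitem[Gab83]{G1}
David Gabai, \emph{The Murasugi sum is a natural geometric operation}, Contemporary Mathematics \textbf{20} (1983), 131--143.

\bibitem[Gab87]{G2}
David Gabai, \emph{Foliations and the topology of 3-manifolds. III}, Journal of Differential Geometry \textbf{26} (1987), 479--536.

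\bibitem[Hat]{Ha}
Allen Hatcher, \emph{Notes on basic 3-manifold topology}.

\bibitem[Hor07]{H1}
Peter Horn, \emph{The first-order genus of a knot}, arXiv:0712.1010.

\bibitem[Hor09]{H2}
Peter Horn, \emph{A higher-order genus invariant and knot Floer homology}, arXiv:0901.2095.

\bibitem[Lyo74]{Ly}
Herbert Lyon, \emph{Simple knots without unique minimal surfaces}, Proceedings of the American Mathematical Society \textbf{43} (1974), 449--454.

\bibitem[Men84]{Me}
William Menasco, \emph{Closed incompressible surfaces in alternating knot and link complements}, Topology \textbf{23} (1984), 37--44.

\bibitem[MS]{MS}
Alice Merz and Diego Santoro, \emph{Zero-surgery characterises Whitehead doubles}, arXiv:2610.10338.

\bibitem[Sch53]{Sch}
Horst Schubert, \emph{Knoten und Vollringe}, Acta Mathematica \textbf{90} (1953), 131--286.

\bibitem[Sek]{Se}
Nozomu Sekino, \emph{Generalized torsion elements in the fundamental groups of 3-manifolds obtained by the 0-surgeries along some double twist knots}, arXiv:2306.08250.

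\bibitem[Thu86]{Th}
William Thurston, \emph{A norm for the homology of 3-manifolds}, Memoirs of the American Mathematical Society \textbf{59} (1986), no.~339, 99--130.

\bibitem[Whi73]{Wh}
Wilbur Whitten, \emph{Isotopy types of knot spanning surfaces}, Topology \textbf{12} (1973), 373--380.

\end{thebibliography}

\end{document}
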